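\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hf}{\hat{f}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Separable endomorphisms and rational curves]
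{Separable endomorphisms of Fano varieties and rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study endomorphisms of smooth Fano varieties of Picard number one in
characteristic $p$, allowing the degree to be divisible by $p$. Suppose
that the minimal rational curves through a general point form a finite or
an irreducible family. We prove that if there is a separable endomorphism
of degree greater than one, then the variety is projective space. This
holds in every dimension and for every $p$, and it applies to all Fano
threefolds of Picard number one. We also show that the
Kawakami--Totaro bound on degrees of morphisms is false for separable
morphisms.
\end{abstract}

\maketitle

\section{Introduction}

Projective space is expected to be the only smooth Fano variety of Picard
number 1 that is a nontrivial finite cover of itself. In positive
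characteristic the Frobenius morphism has to be excluded, and the
expectation takes the following form.

\begin{conj}\label{conj}
A smooth Fano variety of Picard number 1 over an algebraically closed
field that has a separable endomorphism of degree greater than 1 is a
projective space.
\end{conj}

Over the complex numbers, the classical cases of the conjecture include
\begin{itemize}
\item[(1)] threefolds \cite{Ame,ARV,HM},
\item[(2)] fourfolds of Fano index greater than 1 \cite{SZ}, and
\item[(3)] hypersurfaces \cite{PS,Bea}.
\end{itemize}
Kawakami and Totaro proved these three cases in characteristic $p$ for
endomorphisms of degree prime to $p$ \cite[Theorem A]{KT}. They also
bounded the degrees of morphisms onto these varieties, again when the
degree is prime to $p$ \cite[Theorem B]{KT}. They left open whether
separability is enough in either theorem \cite[Section 1.1.2]{KT}. Their
proofs go through Bott vanishing, and they showed that a separable
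polarized endomorphism does not imply Bott vanishing.

This paper treats separable endomorphisms of any degree, in any dimension,
by means of rational curves. Let $X$ be a smooth Fano variety, and
consider the space of morphisms $\PP^1\to X$ that are birational onto
their images. A \emph{minimal family} is an irreducible component $\sK$
of this space whose members cover a dense subset of $X$, and which has
the least anticanonical degree among such components. For $x\in X$, put
\[
\sK_x=\{\gamma\in\sK:\gamma(0)=x\},\qquad V_x=\sK_x/\Aut(\PP^1,0).
\]
For $\gamma\in\sK_x$, let $T^+_\gamma\subset T_xX$ be the fiber at $0$ of
the sum of the summands of positive degree in $\gamma^*T_X$.

\begin{theo}\label{A}
Let $X$ be a smooth Fano variety of Picard number 1 over an algebraically
closed field of characteristic $p>0$, with a separable endomorphism of
degree greater than 1. Suppose that, for some minimal family and a
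general point $x$, one of the following conditions is satisfied.
\begin{itemize}
\item[\textup{(1)}] $V_x$ is finite.
\item[\textup{(2)}] $V_x$ is irreducible.
\item[\textup{(3)}] $\bigcap_{\gamma\in V}T_\gamma^+=0$ for an
irreducible component $V$ of $V_x$.
\end{itemize}
Then $X$ is a projective space.
\end{theo}

For the classes studied in \cite{KT}, this gives the following.

\begin{theo}\label{B}
Let $X$ be a smooth projective variety over an algebraically closed field
of characteristic $p>0$ which is
\begin{itemize}
\item[\textup{(1)}] a Fano threefold of Picard number 1, or
\item[\textup{(2)}] a Fano fourfold of Picard number 1 that lifts to a
variety of Fano index greater than 1 in characteristic zero, or
\item[\textup{(3)}] a complete intersection of dimension at least 3.
\end{itemize}
If $X$ has a separable endomorphism of degree greater than 1, then $X$ is
a projective space.
\end{theo}

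For a fourfold of index greater than 1 and an endomorphism of degree prime
to $p$, the lift required in (2) is constructed in \cite{KT}. So Theorem
\ref{B} contains \cite[Theorem A]{KT} in positive characteristic.
Separability cannot be dropped, because of the Frobenius endomorphism of a
variety defined over a finite field.

\begin{rem}
We do not prove Conjecture \ref{conj} in full. Theorem \ref{A} leaves the
case where, for every minimal family, $V_x$ is reducible of positive
dimension and the spaces $T^+_\gamma$ have a common nonzero vector on each
component. This is also why Theorem \ref{B}(2) assumes a lift.
\end{rem}

The trace map on differential forms gives no splitting when $p$ divides
the degree. We use an extension theorem instead. Write $F$ for the
absolute Frobenius morphism. Given an endomorphism $f$ of $X$ and a
morphism $\gamma\colon\PP^1\to X$, put
\[
C_e(\gamma)=\PP^1\times_{\gamma,\,X,\,f^e}X .
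\]
Vector bundles on $X$ are pulled back to $C_e(\gamma)$ by the second
projection.

\begin{theo}\label{C}
Let $X$ be a smooth projective variety over an algebraically closed field
of characteristic $p>0$. Let $f$ be an endomorphism with $f^*H\equiv qH$
for an ample divisor $H$ and some $q>1$, and let $x$ be a point over which
all iterates of $f$ are \'etale. Let $\gamma$ and $\gamma'$ lie in the
same irreducible component of the space of morphisms $(\PP^1,0)\to(X,x)$,
and let $E$ be a vector bundle on $X$.

Then for all large $e$ and every $s\in H^0(C_e(\gamma),E)$, there are
$m\geq0$ and $s'\in H^0(C_e(\gamma'),F^{m*}E)$ such that $s'$ and
$F^{m*}s$ take the same value at every point of $\{0\}\times f^{-e}(x)$.
\end{theo}

Our last result answers the question about degree bounds in the negative.

\begin{theo}\label{D}
Let $Q$ be the smooth quadric of odd dimension $n\geq3$ over an
algebraically closed field of characteristic $2$. There is a smooth
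projective variety $Y$ of dimension $n$ and Picard number 1 that admits
finite separable morphisms $Y\to Q$ of arbitrarily large degree.
\end{theo}

Here is an outline of the proof of Theorem \ref{A}. Unless $X$ is a
projective space, some minimal rational curve carries a nonzero section of
$\Omega^1_X$. We pull the section back by a high iterate of $f$ and move
it to the other curves through $x$ by Theorem \ref{C}. In case (3) this
contradicts the ampleness of $-K_X$. In case (2) it produces a smooth
foliation, and the quotient by that foliation is a Fano variety with the
same properties and larger volume. This cannot continue forever. In case
(1) the curves through $x$ do not move. We then study the Galois cover
that separates them, and show that it is unramified. The main point is to
exclude wild ramification along a totally invariant divisor.

\subsection{Related results}

\subsubsection{Rational curves in characteristic zero.}
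Pulling back the trivial summands of $T_X$ along a minimal rational curve
is an idea of Lazarsfeld \cite{Laz}. The complex analog of Theorem
\ref{A}(1) is due to Hwang and Mok \cite{HM}. Hwang and Nakayama \cite{HN}
gave a proof that produces a totally invariant divisor. Steps 1 and 2 in
Section \ref{sec:two} adapt ideas from these two papers. More recently,
Wang \cite{Wang} treated the known complex Fano fourfolds of index 1, and
Jiang and Luo \cite{JL} proved the complex conjecture for Galois
endomorphisms.

\subsubsection{Larger Picard number.}
A smooth Fano threefold with an int-amplified endomorphism of degree prime
to $p$ is toric \cite{Tot}. Separable endomorphisms behave differently:
Nakayama \cite[Example 4.5]{Nak} found a non-toric rational surface with a
separable polarized endomorphism.

\subsubsection{Inseparable maps.}
Shen \cite{Shen} introduced repeated quotients by the foliation that free
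rational curves define; Section \ref{sec:irr} uses the same idea. The
example in Theorem \ref{D} twists the purely inseparable map $\PP^n\to Q$
(see \cite[Proposition 2.5]{Eke}) by a torsor, which is obtained by the
Godeaux--Serre construction \cite{Ser}.

\subsection{Notation and terminology}

We work over an algebraically closed field $k$ of characteristic $p>0$.
Endomorphisms are surjective. A morphism $\gamma\colon\PP^1\to X$ is
\emph{free} if $\gamma^*T_X$ is nef. We refer to \cite[II.2, II.3]{Kol}
for spaces of rational curves and their universal families.

To prove Theorems \ref{A} and \ref{B} we may enlarge $k$. So we assume
there that $k$ is uncountable and that all the data are defined over a
countable algebraically closed subfield $k_0$. A $k$-point of a variety is
\emph{generic} if it lies on no proper closed subset defined over $k_0$.
Two generic points of the same variety are conjugate under $\Aut(k/k_0)$.
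Hence numerical invariants attached to them agree.

In Sections \ref{sec:ext}--\ref{sec:two}, apart from the proof of Theorem
\ref{C}, $X$ is a smooth Fano variety of dimension $n\geq2$ and Picard
number 1, and $H=-K_X$. Degrees and slopes are taken with respect to $H$.
We fix a separable endomorphism $f$ of degree greater than 1. It is finite
and flat, $f^*H\equiv qH$ for an integer $q\geq2$, and $\deg f=q^n$.

\section{Extension of sections and endomorphisms}\label{sec:ext}

\subsection{Free curves}

\begin{lem}\label{lem:free}
Every morphism $\gamma\colon\PP^1\to X$ whose image contains a generic
point is free.
\end{lem}

\begin{proof}
Choose $c>0$ such that $T_X(cH)$ is globally generated. Let $\Gamma$ be
the normalization of a component of $C_e(\gamma)$, with projections
$\rho\colon\Gamma\to\PP^1$ and $g\colon\Gamma\to X$. The derivative of
$f^e$ gives a generically surjective map $g^*T_X\to\rho^*\gamma^*T_X$. If
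$\gamma^*T_X$ has a quotient line bundle of negative degree, it follows
that
\[
\deg\rho\leq c\deg g^*H=c\,q^{-e}\deg\rho\cdot\deg\gamma^*H .
\]
This is false for large $e$.
\end{proof}

Minimal families exist and have degree $d\leq n+1$, by Mori's theorem
\cite[V.1.6]{Kol}. By Lemma \ref{lem:free}, we may replace a minimal
family $\sK$ by its open subset of free members, without changing $\sK_x$
for generic $x$. Then evaluation at $0$ is a smooth morphism $\sK\to X$.
For generic $x$, the space $V_x$ is smooth of dimension $d-2$, and it is
proper because $d$ is minimal. In particular $d\geq2$, and $V_x$ is finite
exactly when $d=2$.

\begin{lem}\label{lem:bounded}
The variety $X$ is simply connected, and $(-K_X)^n\leq(n(n+1))^n$.
\end{lem}

\begin{proof}
Since the Picard number is 1, two general points are joined by a chain of
at most $n$ free members of a minimal family \cite[IV.4.14]{Kol}. Chains
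of free curves can be smoothed \cite[II.7.6]{Kol}. So two general points
lie on one free rational curve of degree at most $n(n+1)$. A smooth
projective variety in which two general points lie on a free rational
curve is simply connected, by Shen \cite{Shen}. If the inequality failed,
then for large $m$ some member of $|mH|$ would have multiplicity greater
than $mn(n+1)$ at a generic point. It would contain all the above curves
through that point, which is absurd.
\end{proof}

\subsection{Extension up to Frobenius}

\begin{proof}[Proof of Theorem \ref{C}]
Join $\gamma$ and $\gamma'$ by a family of pointed morphisms over a smooth
connected curve. Complete the curve and resolve the resulting rational
map. We obtain a smooth projective surface $S$, a fibration $S\to B$ with
general fiber $\PP^1$, a section $\sigma$, and a morphism $g\colon S\to X$
with $g(\sigma)=x$. There are smooth fibers $C$ and $C'$ on which $g$
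restricts to $\gamma$ and $\gamma'$.

Blowing down the fiber components that miss $\sigma$ gives a
$\PP^1$-bundle over $B$, on which $\sigma+aC$ is ample for large $a$.
Hence $S$ has an ample divisor $D-Z$, where $D$ is effective with support
$C\cup\sigma$, and $Z$ is effective and disjoint from
$C\cup C'\cup\sigma$. Choose $l$ with $D\leq p^l(C+\sigma)$. Also choose
an exact sequence
\begin{equation}\label{eq:pres}
0\to E\to\sO(c_1H)^{\oplus r_1}\to\sO(c_2H)^{\oplus r_2}
\end{equation}
whose maps have locally free cokernels. It stays exact after any pullback.
None of these choices depends on $e$.

Let $S_e=S\times_{g,X,f^e}X$, with projections $\rho\colon S_e\to S$ and
$g_e\colon S_e\to X$. The morphism $\rho$ is finite and flat, so $S_e$ is
Cohen--Macaulay of pure dimension 2. For $c=c_1,c_2$, the divisor
\[
N=\rho^*(D-Z)-p^lc\,g_e^*H\equiv
\rho^*\bigl(D-Z-p^lc\,q^{-e}g^*H\bigr)
\]
is ample when $e$ is large. Fix such an $e$. By Serre duality and Serre
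vanishing \cite[Theorem III.7.6]{Har}, the groups $H^0$ and $H^1$ of
$\sO_{S_e}(-p^{m-l}N)$ vanish for large $m$. Put $D_m=p^{m-l}\rho^*D$ and
$Z_m=p^{m-l}\rho^*Z$. Then restriction from $S_e$ to $D_m$ is bijective on
sections of $\sO(p^mc\,g_e^*H+Z_m)$. Taking kernels in \eqref{eq:pres}, we
find that
\begin{equation}\label{eq:res}
H^0\bigl(S_e,(F^{m*}g_e^*E)(Z_m)\bigr)\to
H^0\bigl(D_m,F^{m*}g_e^*E\bigr)
\end{equation}
is bijective.

We have $\rho^{-1}(C)=C_e(\gamma)$ and
$\rho^{-1}(\sigma)=\sigma\times f^{-e}(x)$. Each component of the latter
is contracted by $g_e$ and meets $C_e(\gamma)$ transversally at one point.
So $s$ extends, by constants, to a section on the divisor
$\rho^*(C+\sigma)$. The pullbacks by $F^m$ of local lifts of this section
agree on $p^m\rho^*(C+\sigma)$, and hence give a section on $D_m$. Extend
it to $S_e$ by \eqref{eq:res}. The extension is regular along
$\rho^{-1}(C')=C_e(\gamma')$ and constant on each component of
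$\rho^{-1}(\sigma)$. Its restriction to $C_e(\gamma')$ is the required
section $s'$.
\end{proof}

We will apply the theorem to differential forms. The map
$f^*\Omega^1_X\to\Omega^1_X$ and its Frobenius pullbacks give
\begin{equation}\label{eq:pull}
H^0(C_e(\gamma),F^{m*}\Omega^1_X)\to
H^0(C_{e+1}(\gamma),F^{m*}\Omega^1_X).
\end{equation}
Thus we can increase $e$ while keeping the bundle fixed. Over a generic
point of $X$, the corresponding maps on fibers are isomorphisms.

\section{Irreducible families of curves}\label{sec:irr}

This section deals with case (2) of Theorem \ref{A}. Let $\sK$ be a
minimal family such that $\sK_x$ is irreducible for generic $x$.

\subsection{A subsheaf of nonnegative degree}

\begin{prop}\label{prop:subsheaf}
Let $x$ be generic, and suppose that $\gamma_0^*T_X$ is not ample for some
$\gamma_0\in\sK_x$. Then for some $m$, the bundle $F^{m*}\Omega^1_X$ has a
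nonzero subsheaf of nonnegative degree.
\end{prop}

\begin{proof}
Let $\sK_e=\{(\gamma,y)\in\sK\times X:\gamma(0)=f^e(y)\}$. The projection
to $X$ is smooth with geometrically irreducible generic fiber, so $\sK_e$
is irreducible. The projection to $\sK$ is finite and surjective, so
$(\gamma,y)$ is generic exactly when $\gamma$ is.

Let $A_e(\gamma,y)\subset T_y^*X$ consist of the covectors $\omega$ such
that, for some $m$, the element $F^{m*}\omega$ is the value at $(0,y)$ of
a section in $H^0(C_e(\gamma),F^{m*}\Omega^1_X)$. This is a linear
subspace, and one value of $m$ serves for all its elements. Let $r_e$ be
its dimension for generic $(\gamma,y)$. By \eqref{eq:pull}, pullback by
$f$ embeds $A_e(\gamma,f(y))$ in $A_{e+1}(\gamma,y)$. So the sequence
$r_e$ is nondecreasing, and it is eventually equal to a constant $r$.

The bundle $\gamma_0^*T_X$ is nef and not ample, so
$\gamma_0^*\Omega^1_X$ has a section that is nonzero at $0$. Pull it back
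to $C_e(\gamma_0)$ for large $e$, and use Theorem \ref{C} to move it to a
generic member of $\sK_x$. This shows that $r>0$.

Fix $e$ with $r_e=r$. We claim that
\[
A_e(\gamma,y)=A_e(\gamma',y)
\]
whenever $(\gamma,y)$ and $(\gamma',y)$ are generic. Choose $m$ such that
all of $A_e(\gamma,y)$ comes from sections of $E=F^{m*}\Omega^1_X$. Pull
these sections back to $C_{e'}(\gamma)$ for $e'\gg e$, and apply Theorem
\ref{C}. If $f^{e'-e}(y')=y$, we conclude that the pullback of
$A_e(\gamma,y)$ lies in $A_{e'}(\gamma',y')$. The latter space is the
pullback of $A_e(\gamma',y)$, because $r_{e'}=r_e$. The claim follows.

So this subspace depends only on the generic point $y$. It is therefore
invariant under $\Aut(k/k_0(y))$, hence defined over the perfect closure
of $k_0(y)$. For large $m$, we obtain a saturated subsheaf
$\sA\subset F^{m*}\Omega^1_X$, defined over $k_0$, whose fiber at $y$ is
$F^{m*}A_e(\gamma,y)$ for every generic $(\gamma,y)$. We take $m$ large
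enough that this fiber is spanned by values of sections.

Let $\gamma$ be generic. Its reparametrizations by elements of
$\Aut(\PP^1)(k_0)$ are generic as well. Hence the sections of
$F^{m*}\Omega^1_X$ on $C_e(\gamma)$ span exactly the fiber of $\sA$ at a
dense set of points. A generic free curve avoids any given subset of
codimension at least 2, so $\sA$ is a subbundle along $C_e(\gamma)$. Thus
$\sA$ is generically generated by sections on each component of
$C_e(\gamma)$, and has nonnegative degree there. Since the Picard number
is 1, we get $\deg\sA\geq0$.
\end{proof}

\subsection{Quotients by foliations}

For a torsion-free sheaf $E$, put
$L_{\max}(E)=\lim p^{-m}\mu_{\max}(F^{m*}E)$, and define $L_{\min}$ in the
same way. We use two facts from \cite[Theorems 2.7 and 6.1]{Lan}. For
large $m$, the Harder--Narasimhan factors of $F^{m*}E$ are strongly
semistable. A tensor product of strongly semistable sheaves is strongly
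semistable modulo torsion. Consequently $L_{\max}$ and $L_{\min}$ are
additive on tensor products modulo torsion.

\begin{lem}\label{lem:foliation}
Suppose that some $F^{m*}\Omega^1_X$ has a nonzero subsheaf of nonnegative
degree. Then there is a nonzero subbundle $\sA\subset\Omega^1_X$ of degree
zero such that $f$ induces an isomorphism $f^*\sA\cong\sA$. Moreover,
$\sF=\sA^\perp\subset T_X$ is closed under brackets and $p$th powers.
\end{lem}

\begin{proof}
Pullback by $f$ sends subsheaves of $F^{m*}\Omega^1_X$ to subsheaves and
multiplies their slopes by $q$. So $\mu_{\max}(F^{m*}\Omega^1_X)\leq0$ for
every $m$. For large $m$, the first Harder--Narasimhan subsheaf $\sA_m$ is
therefore strongly semistable of slope zero, and its quotient $Q_m$ has
$L_{\max}(Q_m)<0$. The canonical connection induces a linear map
$\sA_m\to Q_m\otimes\Omega^1_X$, which vanishes by comparison of slopes.
By Cartier descent, $\sA_m=F^*\sA_{m-1}$ for a subsheaf with the same
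properties. Repeating this, we reach a saturated strongly semistable
subsheaf $\sA\subset\Omega^1_X$ of slope zero with
$L_{\max}(\Omega^1_X/\sA)<0$.

Then $L_{\min}(\sF)>0$, while $T_X/\sF$ embeds in the semistable sheaf
$\sA^*$ of slope zero. So the linear map $\sF\otimes\sF\to T_X/\sF$ given
by brackets vanishes, and then so does the linear map $F^*\sF\to T_X/\sF$
given by $p$th powers.

The subsheaf $f^*\sA\subset\Omega^1_X$ has slope zero, so it lies in
$\sA$. The induced map $f^*\det\sA\to\det\sA$ is a nonzero map of
numerically trivial line bundles, hence an isomorphism. Let $r$ be the
rank of $\sA$, and let $W$ be the zero scheme of $\det\sA\to\Omega^r_X$.
It follows that $f^{-1}(W)\subset W$ as schemes. If $W$ were nonempty of
codimension $c$, then $f^{-1}(W)$ would have the same dimension and $q^c$
times the degree. So $W$ is empty. This means that $\sA$ is a subbundle,
and then $f^*\sA\cong\sA$.
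\end{proof}

\begin{prop}\label{prop:irr}
If $V_x$ is irreducible for some minimal family and generic $x$, then
$X\cong\PP^n$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem:bounded}, we can choose a counterexample
$X$ of dimension $n$ for which $(-K_X)^n$ is as large as possible.

\textbf{Step 1} (Mori's argument \cite{Mori}). Suppose that
$\gamma^*T_X$ is ample for every $\gamma\in\sK_x$. This bundle has degree
at most $n+1$ and contains $T_{\PP^1}$. So it is
$\sO(2)\oplus\sO(1)^{n-1}$, and $\gamma$ is an immersion. The map
$V_x\to\PP^{n-1}$ that records the tangent line at $x$ is then proper and
\'etale, hence an isomorphism. The universal $\PP^1$-bundle over $V_x$ has
a section with normal bundle $\sO(-1)$. As
$H^1(\PP^{n-1},\sO(\pm1))=0$, it is the blow-up of $\PP^n$ at a point.
Evaluation descends to a morphism $\PP^n\to X$ that is \'etale at that
point and pulls $-K_X$ back to $\sO(n+1)$. It has no ramification divisor,
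so it is an isomorphism by Lemma \ref{lem:bounded}. This contradicts the
choice of $X$.

\textbf{Step 2} (the quotient). By Step 1 and Proposition
\ref{prop:subsheaf}, we have $\sA$ and $\sF$ as in Lemma
\ref{lem:foliation}, with $\sA$ of rank $r>0$. Let $Y=X/\sF$. We recall
the standard properties of the quotient by a smooth foliation \cite{Eke}.
The variety $Y$ is smooth and projective. The relative Frobenius factors
as
\[
X\xrightarrow{a}Y\xrightarrow{b}X^{(p)},\qquad\deg b=p^r,
\]
and there is an exact sequence
\[
0\to T_X/\sF\to a^*T_Y\to F^*\sF\to0 .
\]
Its first term is $a^*\sG$, where $\sG\subset T_Y$ is the kernel of $db$,
a subbundle. Since $T_X/\sF=\sA^*$ has degree zero, we get
$a^*K_Y\equiv pK_X$, that is, $K_Y\equiv b^*K_{X^{(p)}}$. Thus $Y$ is a
Fano variety of Picard number 1 with
\[
(-K_Y)^n=p^r(-K_X)^n .
\]
As $f$ preserves $\sF$, it descends to an endomorphism of $Y$. This has
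the same degree and the same separable degree as $f$, so it is separable.

\textbf{Step 3} (curves on the quotient). For $\gamma\in\sK$, the bundle
$\gamma^*\sA^*$ is a quotient of a nef bundle and has degree zero, so it
is trivial. Hence $\gamma$ is tangent to $\sF$, and $a\circ\gamma$ factors
through the relative Frobenius of $\PP^1$. This gives a covering family of
rational curves on $Y$ of the same anticanonical degree $d$, whose members
through a generic point form an irreducible set. No covering family on $Y$
has smaller degree, as one sees by applying $b$. So our family lies in a
minimal family $\sK'$ of $Y$. For generic $y$, the components of the
smooth space $\sK'_y$ are disjoint and Galois conjugate. The one that
contains our curves is Galois invariant, so $\sK'_y$ is irreducible.

By the choice of $X$, we conclude that $Y\cong\PP^n$. The number
$c_r(\sA^*)\cdot H^{n-r}$ is multiplied by $q^r$ when $\sA$ is replaced by
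$f^*\sA\cong\sA$, so it is zero. Hence $c_r(\sG)=0$. But $\sG$ is a
subbundle of $T_{\PP^n}$ of rank $r$, and $c_n(T_{\PP^n})\neq0$. This is a
contradiction.
\end{proof}

\section{Curves of degree two}\label{sec:two}

This section deals with case (1) of Theorem \ref{A}. Recall that $n\geq2$.

\begin{prop}\label{prop:two}
A minimal family on $X$ cannot have degree 2.
\end{prop}

\begin{lem}\label{lem:RH}
Let $h\colon C'\to C$ be a separable morphism of degree $q>1$ between
smooth projective curves of the same genus. Let $\Sigma'\subset C'$ and
$\Sigma\subset C$ be sets of the same finite cardinality $s\geq1$, with
$h^{-1}(\Sigma)\subset\Sigma'$. Then the genus is zero and $s\leq2$. If
$s=2$, then $h$ is $t\mapsto t^q$ in coordinates for which both sets are
$\{0,\infty\}$, and $p\nmid q$.
\end{lem}

\begin{proof}
Each point of $\Sigma$ has exactly one preimage. If $g$ is the genus, the
Hurwitz formula gives $2g-2\geq q(2g-2)+s(q-1)$, so $2g-2+s\leq0$. A map
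of $\PP^1$ that is totally ramified at two points is a power map, and
separability forces $p\nmid q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Suppose that the degree is 2. Let $\sU\to B$ be the universal
$\PP^1$-bundle of all free rational curves of degree 2. It is of finite
type, possibly disconnected, and the evaluation $\sU\to X$ is \'etale. Let
$N$ be the number of these curves through a generic point. They are all
smooth at that point.

\textbf{Step 1} (a Galois cover to which $f$ lifts). Let $\gamma$
parametrize one of these curves through a generic point. The curve
$C_1(\gamma)$ is a generically reduced local complete intersection, so it
is reduced. Since $\gamma^*K_X\cong K_{\PP^1}$, its dualizing sheaf is the
pullback of $K_X$ by the second projection. So each connected component
has arithmetic genus zero and degree 2. Each irreducible component is
rational and passes through a generic point, so its image in $X$ has
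degree at least 2. Thus every connected component is the normalization of
a member of $B$. Counting, we see that for generic $y$ the map $f$ induces
a bijection from the curves through $y$ to the curves through $f(y)$.

Consider the cover of a dense open subset of $X$ whose points are points
$x$ together with a numbering of the $N$ curves through $x$. It is finite
\'etale. By the bijection above, $f$ lifts to a rational self-map of this
cover that commutes with renumbering. After replacing $f$ by an iterate,
the lift preserves an irreducible component. Let $\hX$ be the
normalization of $X$ in that component. Then $\hX\to X$ is Galois with
group $G\subset S_N$, and $f$ lifts to a finite separable endomorphism
$\hf$ of $\hX$ that commutes with $G$.

For $1\leq i\leq N$, taking the $i$th curve gives rational maps
$\hX\dashrightarrow\sU\to B$. Let $\pi_i\colon\hX\dashrightarrow B_i$ be
the Stein factorization. It restricts to a proper morphism from an open
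subset of $\hX$ onto an open subset of $B_i$, with irreducible curves as
fibers. We call the fibers \emph{$i$-curves}. The group $G$ permutes the
maps $\pi_i$ faithfully. The preimage of a generic $i$-curve under $\hf$
is a union of generic $i$-curves. They all have the same degree with
respect to the pullback of $H$, so each maps with degree $q$, and there
are $q^{n-1}$ of them.

The group $G$ is not trivial. Otherwise a divisor of $B_i$ would give a
divisor on $X$ that misses a curve. By Lemma \ref{lem:bounded} and purity
of the branch locus, some $\iota\neq1$ in $G$ fixes a prime divisor
$D_0\subset\hX$ pointwise. We will show that $\iota$ fixes every index,
which is a contradiction.

\textbf{Step 2} (a totally invariant boundary). Suppose that $g\in G$
fixes a prime divisor $D$ pointwise and that $D$ dominates $B_j$. Then $g$
fixes $j$. Indeed, the $j$th map $\hX\dashrightarrow\sU$ is defined at the
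generic point of $D$, because $\sU\to B$ is proper. It agrees along $D$
with its composite with $g$. As $\sU\to X$ is \'etale, the two maps are
equal.

For a prime divisor $D$, let $k_j(D)\subset k(D)$ be the residue field of
the restriction of $\operatorname{ord}_D$ to $k(B_j)$. Let $\sD$ be the
set of those $D$ for which, for some $j\neq j'$, the fields $k_j(D)$ and
$k_{j'}(D)$ generate a field of transcendence degree at most $n-2$. This
set is $G$-invariant. It is finite, because $(\pi_j,\pi_{j'})$ is
generically finite onto its image. It is closed under taking components of
preimages by $\hf$, because $k(B_j)$ is finite over $\hf^*k(B_j)$. Since
it is finite, $\hf$ permutes it.

If $g\neq1$ fixes $D$ pointwise, then $D\in\sD$. To see this, choose an
index $j$ that $g$ moves to $j'\neq j$. Then $D$ does not dominate $B_j$,
so $k_j(D)$ has transcendence degree at most $n-2$, and
$k_{j'}(D)=k_j(D)$.

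Let $\hU$ be the complement of the divisors in $\sD$. We have shown that
$\hf^{-1}(\hU)=\hU$. By purity, $G$ acts freely on $\hU$. The boundary
$\hX\setminus\hU$ is the support of an ample Cartier divisor pulled back
from $X$.

\textbf{Step 3} (the curves preserved by $\iota$). The image of $D_0$ in
$X$ meets every curve. So $D_0$ dominates $B_i$ for some $i$, which we now
fix. By Step 2, $\iota$ fixes $i$. It acts trivially on $B_i$, so it
preserves each general $i$-curve.

Apply Lemma \ref{lem:RH} to the normalizations of a generic $i$-curve and
its image under $\hf$, with the points over the boundary as $\Sigma'$ and
$\Sigma$. It shows that the part of the normalized curve over $\hU$ is
$\GG_m$ or $\Aff^1$. On that part $\iota$ acts without fixed points. So it
is multiplication by a root of unity in the first case, and a nonzero
translation in the second.

Fix $j\neq i$, and write $\Gamma_x$ for the $j$-curve through a generic
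point $x\in\hX$. It remains to prove that $\iota(\Gamma_x)$ is a
$j$-curve.

\textbf{Step 4} (the case of $\GG_m$). After a finite base change
$\Gamma\to\Gamma_x$, identify the $i$-curves through the general points of
$\Gamma_x$ with $\GG_m$, taking the point of $\Gamma_x$ as the identity.
This gives a rational map $\psi\colon\Gamma\times\GG_m\dashrightarrow\hX$.
By Lemma \ref{lem:RH}, $\hf^e$ is the $q^e$th power map on $i$-curves, and
$p\nmid q$. So if $\zeta^{q^e}=1$, the curve $\psi(\Gamma\times\zeta)$
lies in the preimage of $\hf^e(\Gamma_x)$, and hence is a $j$-curve. Thus
$\pi_j\circ\psi$ is constant on infinitely many of the curves
$\Gamma\times\zeta$, and so it depends only on $\zeta$. In particular,
$\iota(\Gamma_x)$ is a $j$-curve.

\textbf{Step 5} (the case of $\Aff^1$: pairs of points). On each general
$i$-curve choose a coordinate $t$ in which $\iota$ is $t\mapsto t+1$. It
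is unique up to adding a constant. In these coordinates $\hf$ is a
polynomial $P$ of degree $q$ with $P(t+1)=P(t)+1$. Comparing the
coefficients of $t^{q-1}$ gives
\begin{equation}\label{eq:wild}
p\mid q .
\end{equation}
The pairs $(x,x')$ on a common general $i$-curve form an irreducible
variety. On it, put $u(x,x')=t(x')-t(x)$. Since $u$ does not depend on the
choice of $t$, some power $u^{p^m}$ is a rational function.

Let $Z_x\subset B_i$ be the closure of $\pi_i(\Gamma_x)$, a curve. We
claim that $Z_x=Z_{x'}$ for a generic pair $(x,x')$. The preimage of
$\Gamma_x$ under $\hf^e$ consists of $q^{e(n-1)}$ generic $j$-curves
$\Gamma_y$. The maps $\Gamma_y\to Z_y$ and $\Gamma_x\to Z_x$ have the same
separable degree, so the induced map $Z_y\dashrightarrow Z_x$ has
separable degree $q^e$. A general point of $Z_x$ has only $q^{e(n-1)}$
preimages in $B_i$. So there are at most $q^{e(n-2)}$ distinct curves
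$Z_y$, and at least $q^e$ of the curves $\Gamma_y$ have the same image in
$B_i$. As $e$ is arbitrary and generic $j$-curves are conjugate,
infinitely many $j$-curves have image $Z_x$. They meet the $i$-curve
through $x$ in infinitely many points $x'$. The condition $Z_{x'}=Z_x$ is
constructible, and the claim follows.

Therefore a generic pair $(x,x')$ lies on a curve in
$\Gamma_x\times\Gamma_{x'}$ that parametrizes pairs on a common $i$-curve.
This curve is the component through $(x,x')$ of a fiber of
$\pi_j\times\pi_j$ on the variety of pairs. Let $\Delta=\Delta(x,x')$ be
its smooth projective model. The map $\hf\times\hf$ induces
\[
h\colon\Delta(x,x')\to\Delta(\hf(x),\hf(x')).
\]
Both pairs are generic, so the two curves have the same genus and the same
degree over their first $j$-curves. Hence $h$ has degree $q$. It is
separable, because $\hf$ is \'etale at $x$ and $x'$.

\textbf{Step 6} (the case of $\Aff^1$: $u$ is constant on $\Delta$). Let
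$\kappa$ be an algebraic closure of $k(\Delta)$. The $i$-curve through the
tautological pair gives a morphism $\PP^1_\kappa\to\hX$. For
$\delta\in\Delta$, extend the valuation of $\delta$ to $\kappa$, with
valuation ring $R$. Let $\nu(\delta)$ be the number of extensions of this
valuation to $\kappa(t)$ whose center on $\hX$ is a curve. Equivalently,
take a semistable model of $\PP^1_\kappa$ on which the map to $\hX$ is a
morphism, and count the components of the special fiber that are not
contracted.

We have $\nu(\delta)\geq1$, with equality for all but finitely many
$\delta$. If $\nu(\delta)=1$, then contracting the other components gives
a morphism $\PP^1_R\to\hX$, for a suitable coordinate on $\PP^1_\kappa$.
Each valuation counted by $\nu(h(\delta))$ extends along $\hf$ to one
counted by $\nu(\delta)$, because $\hf$ is finite. So
$\nu(\delta)\geq\nu(h(\delta))$.

Let $\Sigma\subset\Delta$ be the set of points at which $\nu>1$ or one
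member of the pair lies in the boundary. It is finite and nonempty. The
corresponding set on the target of $h$ has the same cardinality, and its
preimage lies in $\Sigma$. By Lemma \ref{lem:RH} and \eqref{eq:wild},
\[
\Delta\setminus\Sigma\cong\Aff^1 .
\]

Let $\delta\notin\Sigma$, and consider the morphism $\PP^1_R\to\hX$. The
preimage of the boundary is a divisor. It does not contain the special
fiber, since the pair at $\delta$ lies in $\hU$. So its support is the
section at infinity, and the complement $\Aff^1_R$ maps to $\hU$. As
$\nu(\delta)=1$, the automorphism $\iota$ preserves this model. It has no
fixed point on the special fiber of $\Aff^1_R$, since it acts freely on
$\hU$. So it is translation by a unit of $R$, and we may take $t$ as the
coordinate of $\Aff^1_R$. The two members of the tautological pair are
sections of $\Aff^1_R$. Their reductions are different, because
$\Gamma_x$ and $\Gamma_{x'}$ are disjoint. Hence $u$ is a unit of $R$.

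So $u^{p^m}$ is an invertible function on $\Aff^1$, and $u$ is constant on
$\Delta$. Write $+\lambda$ for translation along the $i$-curves in the
coordinate $t$. We have proved that $\Gamma_x+\lambda=\Gamma_{x+\lambda}$
for generic $(x,\lambda)\in\hX\times\Aff^1$. The point
$(\iota(x),\lambda-1)$ is generic too, so
\[
\Gamma_{\iota(x)}+(\lambda-1)=\Gamma_{x+\lambda}=\Gamma_x+\lambda .
\]
Therefore $\Gamma_{\iota(x)}=\iota(\Gamma_x)$.

In both cases $\iota$ fixes every index $j$. This contradicts
$\iota\neq1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $n\geq2$ and that $x$ is generic. Case (1) cannot
occur, by Proposition \ref{prop:two}, and case (2) is Proposition
\ref{prop:irr}.

Consider case (3). The values at $0$ of the sections of
$\gamma^*\Omega^1_X$ form the annihilator of $T^+_\gamma$. So there are
$\gamma_1,\dots,\gamma_n$ in one component of $\sK_x$, and sections of the
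bundles $\gamma_i^*\Omega^1_X$, whose values form a basis of $T_x^*X$.
Pull these sections back to the curves $C_e(\gamma_i)$ for large $e$, and
move them to $C_e(\gamma_1)$ by Theorem \ref{C}. For some $m$, we get $n$
sections of $F^{m*}\Omega^1_X$ on $C_e(\gamma_1)$ that are independent at
the points over $0$. Then $K_X$ has nonnegative degree on the components
of this curve, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A smooth complete intersection of dimension at least 3 is simply connected
and has Picard number 1. The ramification divisor of $f$ is then nonzero
and numerically equivalent to $(1-q)K_X$. So $X$ is Fano in case (3) too.

In all three cases, $X$ has a smooth projective lift $\mathcal X$ over a
discrete valuation ring of characteristic zero. For threefolds we use the
theorem of Kawakami and Tanaka that every smooth Fano threefold lifts to
the Witt vectors \cite{KTan}. The geometric generic fiber $X'$ is a Fano
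variety of Picard number 1. Let $r$ be its index. After extending the
ring, we have $-K_{\mathcal X}\sim rL$ for a line bundle $L$. Call a
rational curve of $L$-degree 1 a line.

Suppose that $r\leq2$. Then $X'$ is covered by rational curves of
anticanonical degree 2. See \cite{HM} for threefolds and \cite[V.4]{Kol}
for complete intersections; the fourfolds of index 2 are covered by lines,
by Mukai's classification \cite{Muk}. By specialization, every point of
$X$ lies on a rational curve of anticanonical degree at most 2. So Theorem
\ref{A}(1) applies.

Suppose that $r\geq3$. Then $X'$ is a complete intersection (possibly a
projective space or a quadric) or a del Pezzo fourfold; see
\cite[Table 1]{KT}. The pointed lines through a general point of $X'$ form
a connected variety of dimension $r-2\geq1$. Indeed, this variety is a
complete intersection of ample divisors in a projective space, in a
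weighted projective space, or in $\PP^1\times\PP^2$. For the del Pezzo
fourfolds of degrees 2 and 1, see \cite{HK13,HK15}.

Lines cannot break, so the space of pointed lines is proper over
$\mathcal X$. By Lemma \ref{lem:free}, it is smooth over a neighborhood of
the generic point of $X$. Hence its fiber over a generic point $x\in X$ is
nonempty, smooth and connected. All curves on $X$ have anticanonical
degree divisible by $r$, so these lines belong to a minimal family. Now
Theorem \ref{A}(2) applies.
\end{proof}

\section{Failure of the degree bound for separable morphisms}

\begin{proof}[Proof of Theorem \ref{D}]
Write $n=2m+1$. Let $V=k^{n+1}$ have coordinates $(x_0,x,x_\infty)$, where
$x=(x_1,\dots,x_{2m})$. Put
\[
\theta(x)=\sum_{i=1}^m x_ix_{m+i},\qquad\Theta=x_0x_\infty+\theta(x),
\]
and let $\beta$ be the bilinear form associated to $\theta$. The squares
of the coordinates, together with $\Theta$, define a finite morphism
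\[
\pi\colon\PP(V)\to Q=\{w^2=u_0u_\infty+\theta(u)\}\subset\PP^{n+1}.
\]
Here $\PP(V)$ is the space of lines in $V$.

The group $\GG_a^{2m}$ acts linearly on $V$, preserving $\Theta$, by
\[
a\cdot(x_0,x,x_\infty)=
\bigl(x_0,\ x+x_0a,\ x_\infty+\beta(x,a)+x_0\theta(a)\bigr).
\]
Its Frobenius kernel $G=\alpha_2^{2m}$ also preserves the squares of the
coordinates. So $\pi$ is $G$-invariant. On the chart $x_0=1$, use
$(x,\Theta)$ as coordinates. There $G$ translates $x$, and $\pi$ is
$(x,\Theta)\mapsto(x_1^2,\dots,x_{2m}^2,\Theta)$. Thus $\pi$ is a
$G$-torsor over $Q_0=\{u_0\neq0\}$.

Let $U\subset\PP(V^{\oplus(n+1)})$ be the open set on which at least one
of the $n+1$ copies of $x_0$ is nonzero. Its complement has codimension
$n+1$, and $G$ acts freely on $U$. So $U/G$ is a smooth open subset of the
projective variety $\PP(V^{\oplus(n+1)})/G$, with complement of
codimension $n+1$. It carries the vector bundle $\sV=(U\times V)/G$ of
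rank $n+1$, and $\pi$ induces a morphism
\[
h\colon\PP(\sV)=(U\times\PP(V))/G\to Q .
\]
Over $Q_0$, the base change of $h$ by the torsor $\pi$ is the projection
$U\times\pi^{-1}(Q_0)\to\pi^{-1}(Q_0)$. Therefore $h$ is smooth over
$Q_0$.

Choose $z\in h^{-1}(Q_0)$, with image $y\in U/G$. A general
$n$-dimensional subspace $\Lambda\subset T_z\PP(\sV)$ maps isomorphically
to $T_{h(z)}Q$ and injectively to $T_y(U/G)$. By Bertini's theorem, there
is a smooth projective $n$-fold $Y\subset U/G$, a complete intersection of
ample divisors, that passes through $y$ and has the image of $\Lambda$ as
its tangent space there. The preimage of $Y$ in $U$ is a complete
intersection of dimension $n\geq3$ in projective space. Its Picard group
is $\Z$ by the Grothendieck--Lefschetz theorem, which does not require
smoothness \cite[XII, Corollaire 3.7]{SGA2}. Since this preimage is finite
and surjective over $Y$, the Picard number of $Y$ is 1.

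Let $L$ be an ample line bundle on $Y$, and let $l$ be large. Fix a 1-jet
at $y$ of a section of $\sV|_Y\otimes L^l$ whose projectivization passes
through $z$ with tangent space $\Lambda$. The rank of $\sV$ exceeds
$\dim Y$, so a general section with this jet vanishes nowhere. It defines
a morphism $Y\to\PP(\sV)$. Let $f_l\colon Y\to Q$ be its composite with
$h$.

By the choice of $\Lambda$, the morphism $f_l$ is \'etale at $y$, so it is
separable. It is given by $G$-invariant quadratic forms in the section, so
$f_l^*\sO_Q(1)=L^{2l}$. Hence $f_l$ is finite of degree $(2l)^nL^n/2$,
which tends to infinity with $l$.
\end{proof}

\begin{thebibliography}{ARV99}

\bibitem[Ame97]{Ame}
E.~Amerik. Maps onto certain Fano threefolds.
{\em Doc. Math.}, 2:195--211, 1997.

\bibitem[ARV99]{ARV}
E.~Amerik, M.~Rovinsky, and A.~Van de Ven. A boundedness theorem for
morphisms between threefolds.
{\em Ann. Inst. Fourier}, 49:405--415, 1999.

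\bibitem[Bea01]{Bea}
A.~Beauville. Endomorphisms of hypersurfaces and other manifolds.
{\em Internat. Math. Res. Notices}, 2001(1):53--58.

\bibitem[Eke87]{Eke}
T.~Ekedahl. Foliations and inseparable morphisms. In
{\em Algebraic geometry, Bowdoin, 1985}, Proc. Sympos. Pure Math. 46,
pages 139--149. Amer. Math. Soc., 1987.

\bibitem[Gro68]{SGA2}
A.~Grothendieck. {\em Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}.
North-Holland, 1968.

\bibitem[Har77]{Har}
R.~Hartshorne. {\em Algebraic geometry}. Springer, 1977.

\bibitem[HK13]{HK13}
J.-M.~Hwang and H.~Kim. Varieties of minimal rational tangents on double
covers of projective space. {\em Math. Z.}, 275:109--125, 2013.

\bibitem[HK15]{HK15}
J.-M.~Hwang and H.~Kim. Varieties of minimal rational tangents on Veronese
double cones. {\em Algebr. Geom.}, 2:176--192, 2015.

\bibitem[HM03]{HM}
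J.-M.~Hwang and N.~Mok. Finite morphisms onto Fano manifolds of Picard
number 1 which have rational curves with trivial normal bundles.
{\em J. Algebraic Geom.}, 12:627--651, 2003.

\bibitem[HN11]{HN}
J.-M.~Hwang and N.~Nakayama. On endomorphisms of Fano manifolds of Picard
number one. {\em Pure Appl. Math. Q.}, 7:1407--1426, 2011.

\bibitem[JL26]{JL}
Z.~Jiang and Y.~Luo. Varieties admitting polarized Galois endomorphisms.
arXiv:2610.05248, 2026.

\bibitem[KTan]{KTan}
T.~Kawakami and H.~Tanaka. Liftability and vanishing theorems for Fano
threefolds in positive characteristic I, II. arXiv preprints.

\bibitem[KT23]{KT}
T.~Kawakami and B.~Totaro. Endomorphisms of varieties and Bott vanishing.
arXiv:2302.11921, 2023.

\bibitem[Kol96]{Kol}
J.~Koll\'ar. {\em Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Lan04]{Lan}
A.~Langer. Semistable sheaves in positive characteristic.
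{\em Ann. of Math.}, 159:251--276, 2004.

\bibitem[Laz84]{Laz}
R.~Lazarsfeld. Some applications of the theory of positive vector bundles.
In {\em Complete intersections}, Lecture Notes in Math. 1092, pages
29--61. Springer, 1984.

\bibitem[Mor79]{Mori}
S.~Mori. Projective manifolds with ample tangent bundles.
{\em Ann. of Math.}, 110:593--606, 1979.

\bibitem[Muk89]{Muk}
S.~Mukai. Biregular classification of Fano 3-folds and Fano manifolds of
coindex 3. {\em Proc. Nat. Acad. Sci. U.S.A.}, 86:3000--3002, 1989.

\bibitem[Nak10]{Nak}
N.~Nakayama. Separable endomorphisms of surfaces in positive
characteristic. In {\em Algebraic geometry in East Asia---Seoul 2008},
Adv. Stud. Pure Math. 60, pages 301--330. Math. Soc. Japan, 2010.

\bibitem[PS89]{PS}
K.~H.~Paranjape and V.~Srinivas. Self-maps of homogeneous spaces.
{\em Invent. Math.}, 98:425--444, 1989.

\bibitem[Ser58]{Ser}
J.-P.~Serre. Sur la topologie des vari\'et\'es alg\'ebriques en
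caract\'eristique $p$. In {\em Symposium internacional de topolog\'ia
algebraica}, pages 24--53. UNAM and UNESCO, 1958.

\bibitem[She10]{Shen}
M.~Shen. Foliations and rational connectedness in positive characteristic.
{\em J. Algebraic Geom.}, 19:531--553, 2010.

\bibitem[SZ24]{SZ}
F.~Shao and G.~Zhong. Boundedness of finite morphisms onto Fano manifolds
with large Fano index. {\em J. Algebra}, 639:678--707, 2024.

\bibitem[Tot23]{Tot}
B.~Totaro. Endomorphisms of Fano 3-folds and log Bott vanishing.
arXiv:2305.18660, 2023.

\bibitem[Wan26]{Wang}
J.~Wang. Families of smooth Fano fourfolds of Picard rank 1 without Bott
vanishing. arXiv:2606.13466, 2026.

\end{thebibliography}

\end{document}
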